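\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Mil}{Mil}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cU}{\mathscr{U}}

\begin{document}
\title[Landau--Ginzburg vertex algebras]{Landau--Ginzburg vertex algebras and unitary representations of the $N=2$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Landau--Ginzburg vertex algebra of any quasi-homogeneous
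isolated singularity is a unitary representation of the $N=2$ superconformal
algebra. For the simple singularities we decompose this representation and find
the half-twisted minimal model of the same $ADE$ type, as predicted by
Martinec, Vafa--Warner and Witten.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{nolabel}
Landau--Ginzburg models entered superconformal field theory at the end of the
1980s. Martinec \cite{Ma} and Vafa and Warner \cite{VW} proposed that every
quasi-homogeneous polynomial with an isolated critical point determines a
unitary $N=2$ superconformal field theory, and that the simple singularities
give the minimal models with the same $ADE$ label. The theory is supposed to be
the limit of a renormalization group flow, which has no mathematical
construction. Witten \cite{Wi} observed that a large part of it, the
\emph{half-twisted model}, does not change along the flow and has an algebraic
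description. For this part the proposal becomes a precise conjecture about a
vertex algebra.
\end{nolabel}

\begin{nolabel}\label{no:setup}
Let us state the conjecture. Throughout the paper
$f\in\bC[x_1,\dots,x_r]$ is a polynomial whose only critical point is the
origin, and
\[
\sum_i q_i x_i\partial_i f=f,\qquad q_i\in\mathbb{Q},\quad 0<q_i<1 .
\]
Let $F$ be the SUSY vertex algebra, in the sense of Heluani and Kac \cite{HK},
generated by $r$ even and $r$ odd free superfields
$\gamma^i(z)+\theta\psi^i(z)$ and $\xi_i(z)+\theta\beta_i(z)$. The super residue
\[
D=\res_Z f\bigl(\gamma(z)+\theta\psi(z)\bigr),\qquad Z=(z,\theta),
\]
is an odd derivation of $F$ with square zero. Its cohomology $V(f)$ is the
\emph{Landau--Ginzburg vertex algebra} of $f$. It carries an action of the
$N=2$ algebra with central charge $3\sum_i(1-2q_i)$, and a grading $\bar J$
which commutes with this action (see Example \ref{ex:free}).

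According to \cite{Wi}, \cite{KaW}, the space $V(f)$ should consist of those
states of the superconformal theory which are chiral primary for the
right-moving $N=2$ algebra, $\bar J$ being their right-moving charge. (See
\cite{Mor} for a mathematical account of the half twist.) This gives two
predictions. First, $V(f)$ is a unitary $N=2$ module. Second, for a simple
singularity its multiplicities are the entries of the corresponding modular
invariant of Cappelli, Itzykson and Zuber \cite{CIZ}.
\end{nolabel}

\begin{nolabel}
The Euler characteristic of $V(f)$, the elliptic genus, was matched with the
minimal models in \cite{DY} and \cite{KYY}. For $f=x^N$ the cohomology itself is
given by the free field resolutions of Feigin and Semikhatov \cite{FS}. Taking
tensor products, one gets unitarity for sums of powers of the variables.
Gorbounov and Malikov \cite{GM} studied $V(f)$ and its twisted sectors for
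homogeneous $f$, and computed their chiral rings. For types $D$ and $E$,
classes of low conformal weight were found by Mohri \cite{Mo} and Dedushenko
\cite{De}. As far as we know, both predictions have remained open beyond sums of
powers. We prove them in general.
\end{nolabel}

\begin{thm}\label{thm:A}
For every $f$ as in \ref{no:setup}, $V(f)$ is a direct sum of irreducible
unitary highest weight modules over the $N=2$ algebra. The same holds for the
twisted sector attached to any diagonal symmetry of $f$ of finite order.
\end{thm}

\begin{thm}\label{thm:B}
Let $f$ be one of the $ADE$ polynomials listed in \ref{no:ade}. Let $N$ be the
Coxeter number, and $(Z_{p\bar p})_{1\le p,\bar p\le N-1}$ the
Cappelli--Itzykson--Zuber matrix, of the same type. Then
\[
V(f)\simeq\bigoplus_{p,\bar p} M(p,\bar p)^{\oplus Z_{p\bar p}},
\]
where $M(p,\bar p)$ is the module of the unitary discrete series defined in
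\ref{no:ade}, and $\bar J$ acts on the $(p,\bar p)$ summand by $(\bar p-1)/N$.
\end{thm}

These are statements about $N=2$ modules. We do not construct the full
superconformal theory, and in Theorem \ref{thm:B} we do not compare the operator
products of the two sides beyond the action of the $N=2$ algebra.

\begin{nolabel}
We use the superfield formalism of \cite{HK} to write down $F$, $D$ and the
$N=2$ action.
The $N=2$ algebra contains a sequence of pairs of odd elements $Q^\pm_m$,
$m\in\bZ$, one of which, $Q^-_1$, is the odd translation operator of $F$. Their
brackets
\[
\Delta_m=[Q^+_m,Q^-_m]
\]
lie in the Cartan subalgebra. In a unitary module $Q^+_m$ and $Q^-_m$ are
adjoint, so that $\Delta_m\geq0$, and $Q^\pm_m$ vanish on $\ker\Delta_m$. In
Section \ref{sec:positive} we show that, conversely, these two conditions imply
complete reducibility and unitarity (Theorem \ref{thm:criterion}).

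For irreducible modules this is a reformulation of the classification of
Boucher, Friedan and Kent \cite{BFK} (see also \cite{Io}). The chain of vectors
that we use is the extremal diagram of Feigin, Semikhatov and Tipunin
\cite{FST}. The point of the criterion is that it applies to reducible modules
and does not mention a Hermitian form. It can therefore be checked on
cohomology.
\end{nolabel}

\begin{nolabel}
On $F$ the operators $\Delta_m$ are, for most $m$, not even bounded below. In
Section \ref{sec:lg} we replace $F$ by other Fock modules of the same free
fields. Because the critical point is isolated, they all have the same
cohomology. For each $m$ there is one on which $\Delta_m\ge0$, and there
$\ker\Delta_m$ is a Koszul complex. This proves Theorem \ref{thm:A}. The relation
between localization and a change of Fock vacuum is used in \cite{GM}, and
inequalities of the type $\Delta_0,\Delta_1\ge0$ were proved by Borisov
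\cite{Bo} for the vertex algebras of mirror symmetry. The charges that we find
on $\ker\Delta_m$ are those given by Vafa \cite{Va} for twisted ground states.

In Section \ref{sec:examples} we deduce Theorem \ref{thm:B}. We also apply the
criterion to the chiral de Rham complex \cite{MSV}, whose cohomology describes
the half-twisted sigma model at infinite volume \cite{Kap}. Using a Ricci-flat
metric, Song \cite{So} constructed a filtration of this cohomology whose
associated graded module is unitary. We show that for every compact Calabi--Yau
manifold the cohomology itself is unitary, and we determine exactly when this
remains true for non-K\"ahler manifolds (Theorem \ref{thm:cdr}).
\end{nolabel}

\section{Preliminaries}

Here we fix conventions, quote the two results on highest weight modules that we
need, and define $V(f)$. Our reference for vertex algebras is \cite{K}.

\begin{nolabel}
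Fix a real number $d$. The \emph{$N=2$ algebra} of central charge $c=3d$ has even
generators $L_n,J_n$ $(n\in\bZ)$ and odd generators $G^\pm_\rho$
$(\rho\in\frac12+\bZ)$, with relations
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\tfrac d4(m^3-m)\delta_{m,-n},\qquad
[L_m,J_n]=-nJ_{m+n},\\
[J_m,J_n]=dm\,\delta_{m,-n},\qquad
[L_m,G^\pm_\rho]=(\tfrac m2-\rho)G^\pm_{m+\rho},\qquad
[J_m,G^\pm_\rho]=\pm G^\pm_{m+\rho},\\
[G^\pm_\rho,G^\pm_\sigma]=0,\qquad
[G^+_\rho,G^-_\sigma]=L_{\rho+\sigma}+\tfrac{\rho-\sigma}2J_{\rho+\sigma}
+\tfrac d2(\rho^2-\tfrac14)\delta_{\rho,-\sigma}.
\end{gather*}
By a module we mean a module over the associative algebra $\cU$ defined by these
relations. It is \emph{admissible} if $L_0$ and $J_0$ are diagonalizable with
real eigenvalues and, for each $h$, the sum of the eigenspaces of $L_0$ with
eigenvalue at most $h$ is finite dimensional. It is \emph{unitary} if it has a
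positive definite Hermitian form for which
\begin{equation}\label{eq:adj}
L_n^\dagger=L_{-n},\qquad J_n^\dagger=J_{-n},\qquad
(G^\pm_\rho)^\dagger=G^\mp_{-\rho}.
\end{equation}
The same formulas define a linear anti-automorphism of $\cU$. It makes the
graded dual $M^\vee$ of an admissible module $M$ into an admissible module with
the same weights.
\end{nolabel}

\begin{nolabel}
For $m\in\bZ$ we put $Q^+_m=G^+_{m-1/2}$, $Q^-_m=G^-_{1/2-m}$, and
\[
\Delta_m=[Q^+_m,Q^-_m]=L_0+(m-\tfrac12)J_0+\tfrac d2\,m(m-1).
\]
Thus
\begin{equation}\label{eq:LJ}
L_0=\tfrac12(\Delta_0+\Delta_1),\qquad J_0=\Delta_{m+1}-\Delta_m-md .
\end{equation}
An operator $y$ has \emph{$\Delta_m$-degree} $a$ if $[\Delta_m,y]=ay$. The
$\Delta_m$-degrees of $L_n$, $J_n$, $Q^+_n$, $Q^-_n$ are $-n$, $-n$, $m-n$,
$n-m$ respectively. The \emph{spectral flow} is the automorphism
\[
G^\pm_\rho\mapsto G^\pm_{\rho\pm1},\qquad
L_n\mapsto L_n+J_n+\tfrac d2\delta_{n,0},\qquad
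J_n\mapsto J_n+d\,\delta_{n,0}
\]
of $\cU$. It sends $Q^\pm_m$ to $Q^\pm_{m+1}$ and $\Delta_m$ to $\Delta_{m+1}$,
and it commutes with $\dagger$.
\end{nolabel}

\begin{nolabel}
A common eigenvector of $L_0$ and $J_0$ is called \emph{$m$-highest} if it is
killed by
\[
L_n,\ J_n\ \ (n>0),\qquad Q^+_n\ \ (n>m),\qquad Q^-_n\ \ (n\le m).
\]
This list consists of $Q^-_m$ and the generators of negative $\Delta_m$-degree.
It also consists of $Q^+_{m+1}$ and the generators of negative
$\Delta_{m+1}$-degree. The $0$-highest vectors are the usual highest weight
vectors.

For real $h,j$, the Verma module $\mathrm{Ver}(d,h,j)$ is the universal module
generated by a highest weight vector $v$ with $L_0v=hv$ and $J_0v=jv$. It has a
unique Hermitian form satisfying (\ref{eq:adj}) with $\langle v,v\rangle=1$, and
the radical of this form is the maximal proper submodule. Put $\kappa=d-1$ and
\begin{align*}
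\varphi_\rho&=2h-2\rho j+\kappa(\rho^2-\tfrac14), && \rho\in\tfrac12+\bZ,\\
\varphi_{a,b}&=2\kappa h-j^2-\tfrac14\kappa^2+(\tfrac12\kappa a+b)^2, &&
a,b\in\bZ_{\ge1}.
\end{align*}
Part (1) of the next theorem follows from the determinant formula
\cite{BFK}, \cite{KM}, \cite{KW}, and part (2) from the coset construction
\cite{DPYZ}.
\end{nolabel}

\begin{thm}\label{thm:known}\hfill
\begin{enumerate}
\item If all $\varphi_\rho$ and all $\varphi_{a,b}$ are non-zero, then
$\mathrm{Ver}(d,h,j)$ is irreducible.
\item Let $N\ge2$ and $0\le a\le N-2$ be integers. The irreducible highest
weight module with $d=1-2/N$ and $j=2h=a/N$ is unitary.
\end{enumerate}
\end{thm}

\begin{ex}[Free superfields]\label{ex:free}
An $N_W=1$ SUSY vertex algebra \cite{HK} amounts to a vertex algebra with an odd
derivation $S$ of square zero. The superfield of a vector $a$ is
$Y(a,Z)=Y(a,z)+\theta Y(Sa,z)$. Its super residue, the coefficient of
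$\theta z^{-1}$, is $(Sa)_{(0)}$. We write $T$ for the even translation
operator.

Let $F$ be freely generated by even vectors $\gamma^i,\beta_i$ and odd vectors
$\psi^i,\xi_i$ $(1\le i\le r)$, with
\[
[{\beta_i}\,_\lambda\,\gamma^k]=[{\xi_i}\,_\lambda\,\psi^k]=\delta_{ik},\qquad
S\gamma^i=\psi^i,\qquad S\xi_i=\beta_i,
\]
the other brackets being zero or given by skew-symmetry. Put
$E=\sum_iq_i{:}\gamma^i\xi_i{:}$ and
\begin{align*}
G^+&=\sum_i{:}(T\gamma^i)\xi_i{:}-TE, & L&=SG^++\tfrac12TJ,\\
J&=-\sum_i{:}(S\gamma^i)\xi_i{:}+SE, & G^-&=SJ=\sum_i{:}\psi^i\beta_i{:}\,.
\end{align*}
The modes of these four vectors satisfy the $N=2$ relations with
\[
d=\sum_i(1-2q_i),
\]
and $Q^-_1=S$. This is the $N=2$ structure of \cite{Wi}, \cite{KaW}. If $E$ is
omitted, it is the conformal structure of \cite[Example 5.4]{HK}.

Let $D=\res_ZY(f(\gamma),Z)=(Sf(\gamma))_{(0)}$. This odd derivation
anticommutes with $S$, kills $\gamma^i$ and $\psi^i$, and sends $\xi_i$ to
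$\partial_if(\gamma)$. Since $DSf(\gamma)=0$, we have $D^2=0$.
Quasi-homogeneity says that $DE=f(\gamma)$. Therefore
\[
DG^+=Tf(\gamma)-Tf(\gamma)=0,\qquad DJ=Sf(\gamma)-Sf(\gamma)=0,
\]
and applying $S$ we get $DL=DG^-=0$. Hence $V(f)=\ker D/\operatorname{im}D$ is a
vertex algebra and an $N=2$ module.

Let $\nu$ be the grading of $F$ in which $\xi_i$, $\psi^i$ have degrees $1$,
$-1$, and $\gamma^i$, $\beta_i$ have degree $0$. Then $D$ has degree $-1$ and
$G^\pm$ have degree $\pm1$. So the operator
\[
\bar J=J_0-\nu
\]
acts on $V(f)$ and commutes with the $N=2$ algebra.
\end{ex}

\section{Structure theory of positive $N=2$ modules}\label{sec:positive}

In this section $d$ is an arbitrary real number. We characterize the unitary
modules by means of the pairs $Q^\pm_m$.

\begin{defn}
An admissible module $M$ is \emph{positive} if, for every $m\in\bZ$,
\begin{itemize}
\item the eigenvalues of $\Delta_m$ on $M$ are non-negative,
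\item $Q^+_m$ and $Q^-_m$ vanish on $\ker\Delta_m$.
\end{itemize}
An integer $m$ is a \emph{zero} of $M$ if $\ker\Delta_m\neq0$.
\end{defn}

Since $Q^\pm_m$ preserve the eigenspaces of $\Delta_m$, the submodules, the
quotients and the graded dual of a positive module are positive.

\begin{lem}\label{lem:chain}
Let $M$ be a positive module generated by a highest weight vector $v_0$. There
are $m$-highest vectors $v_m$, $m\in\bZ$, each generating $M$, such that:
\begin{enumerate}
\item if $m$ is a zero of $M$, then $v_{m-1}=v_m$, and this vector spans
$\ker\Delta_m$;
\item otherwise $v_{m-1}=Q^+_mv_m$ and $v_m=Q^-_mv_{m-1}$, up to non-zero
factors.
\end{enumerate}
In particular, a proper submodule of $M$ has no zeros.
\end{lem}

\begin{proof}
Suppose that $v_m$ is given, and let $\Delta_mv_m=\delta v_m$. By the PBW
theorem, $M$ is spanned by monomials in $Q^+_m$ and in generators of positive
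$\Delta_m$-degree, applied to $v_m$. So $\delta$ is the lowest eigenvalue of
$\Delta_m$, and its eigenspace is spanned by $v_m$ and $Q^+_mv_m$. Both vectors
are killed by the generators of negative $\Delta_m$-degree.

If $\delta=0$, positivity gives $Q^+_mv_m=0$. Then $v_m$ is $(m-1)$-highest and
spans $\ker\Delta_m$. If $\delta>0$, then $m$ is not a zero. The vector
$v_{m-1}=Q^+_mv_m$ satisfies $Q^+_mv_{m-1}=0$ and $Q^-_mv_{m-1}=\delta v_m$, so
it is $(m-1)$-highest and generates $M$. The step from $v_{m-1}$ to $v_m$ is the
same, with $Q^+_m$ and $Q^-_m$ interchanged.
\end{proof}

\begin{lem}\label{lem:massive}\hfill
\begin{enumerate}
\item If $\varphi_\rho>0$ for all $\rho$, then $d\ge1$ and
$\mathrm{Ver}(d,h,j)$ is irreducible.
\item The highest weight of a positive highest weight module without zeros
satisfies $\varphi_\rho>0$ for all $\rho$. Such a module is therefore an
irreducible Verma module.
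\end{enumerate}
\end{lem}

\begin{proof}
(1) Letting $\rho\to\pm\infty$ we see that $\kappa\ge0$, and that $j=0$ if
$\kappa=0$. In the latter case $\varphi_{a,b}=b^2>0$. If $\kappa>0$, choose
$\rho$ with $|\kappa\rho-j|\le\kappa/2$. Then
\[
\varphi_{a,b}=\kappa\varphi_\rho-(\kappa\rho-j)^2+(\tfrac12\kappa a+b)^2>0 .
\]
Now apply Theorem \ref{thm:known}(1).

(2) By Lemma \ref{lem:chain}(2), for $a\ge0$ the vector $v_{\mp a}$ is a
non-zero multiple of $G^\pm_{1/2-a}\cdots G^\pm_{-3/2}G^\pm_{-1/2}v_0$. The
eigenvalues of $L_0$ and $J_0$ on it are $h+a^2/2$ and $j\pm a$. Substituting in
the definition of $\Delta_m$, we find
\[
\Delta_{-a}v_{-a}=\tfrac12\varphi_{a+1/2}\,v_{-a},\qquad
\Delta_{a+1}v_a=\tfrac12\varphi_{-a-1/2}\,v_a .
\]
These eigenvalues are strictly positive by assumption.
\end{proof}

\begin{nolabel}\label{no:chiral}
Let $M$ be a positive highest weight module with a zero $m$. Twist it by the
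$m$-th power of the spectral flow. By Lemma \ref{lem:chain} the result is again
a positive highest weight module, and $0$ is one of its zeros. Its highest weight
vector $v$ satisfies
\[
Q^+_0v=0,\qquad h=j/2,\qquad \Delta_1v=jv,\qquad \Delta_{-1}v=(d-j)v .
\]
In particular $0\le j\le d$. We call such a module \emph{chiral}. The twist
affects neither irreducibility nor unitarity.
\end{nolabel}

\begin{prop}\label{prop:irred}
A positive highest weight module is irreducible.
\end{prop}

\begin{proof}
By Lemma \ref{lem:massive}(2) and \ref{no:chiral} we may assume that the module
$M$ is chiral. For $0<t<1$ let
\[
P(t)=\prod_{n\ge1}\frac{(1+t^{n-1/2})^2}{(1-t^n)^2}.
\]
Since $G^+_{-1/2}v=0$, the PBW theorem gives
$\tr_Mt^{L_0}\le t^hP(t)/(1+t^{1/2})$.

A non-zero proper submodule of $M$ has no zeros, by Lemma \ref{lem:chain}, and
it contains a highest weight vector. By Lemma \ref{lem:massive}(2) this vector
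generates a Verma module $\mathrm{Ver}(d,h',j')$. Thus
\[
t^{h'}P(t)\le\frac{t^hP(t)}{1+t^{1/2}}\qquad(0<t<1).
\]
Dividing by $P(t)$ and letting $t\to1$ gives $1\le\frac12$, a contradiction.
\end{proof}

\begin{prop}\label{prop:small}
Let $d<1$ and let $M$ be a positive highest weight module. Then $N=2/(1-d)$ is
an integer, $N\geq2$, and the zeros of $M$ form two distinct residue classes
modulo $N$. If $m$ and $m+e$ are consecutive zeros, then $\Delta_{m+1}$ acts on
$\ker\Delta_m$ by $(e-1)/N$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:massive}, $M$ has a zero. Take any zero and move it to $0$ as
in \ref{no:chiral}, so that $v_{-1}=v_0=v$.

If none of $1,\dots,a$ is a zero, then $v_a$ is a non-zero multiple of
$Q^-_a\cdots Q^-_1v$, on which $\Delta_0=a(a+1)/2$ and $J_0=j-a$. If none of
$-1,\dots,-b$ is a zero, then $v_{-b-1}$ is a non-zero multiple of
$Q^+_{-b}\cdots Q^+_{-1}v$, on which $\Delta_0=b(b+1)/2$ and $J_0=j+b$. Using
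$\Delta_m=\Delta_0+mJ_0+\frac d2m(m-1)$ and $d-1=-2/N$, we get
\[
\Delta_{a+1}v_a=(a+1)\Bigl(j-\frac aN\Bigr)v_a,\qquad
\Delta_{-b-1}v_{-b-1}=(b+1)\Bigl(d-j-\frac bN\Bigr)v_{-b-1}.
\]
These eigenvalues cannot be negative. Hence there are a smallest positive zero
$e$ and a largest negative zero $-e'$. By Lemma \ref{lem:chain}(1) the
eigenvalues vanish for $a=e-1$ and $b=e'-1$, that is,
\[
j=\frac{e-1}N,\qquad d-j=\frac{e'-1}N .
\]
Adding these, we obtain $e+e'=N$. Since this holds at every zero, the gaps
between consecutive zeros are alternately $e$ and $N-e$.
\end{proof}

\begin{prop}\label{prop:unitary}
A positive highest weight module is unitary.
\end{prop}

\begin{proof}
The module is irreducible by Proposition \ref{prop:irred}. If $d<1$, the claim
follows from \ref{no:chiral}, Proposition \ref{prop:small} and Theorem
\ref{thm:known}(2). For $d\ge1$ we use the standard deformation argument, in two
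families.

The first family consists of the modules $\mathrm{Ver}(d,h,j)$ with all
$\varphi_\rho>0$. Its parameter set is convex, and its members are irreducible
by Lemma \ref{lem:massive}(1).

The second family consists of the modules
\[
C(d,j)=\mathrm{Ver}(d,j/2,j)/\cU Q^+_0v,\qquad d\ge1,\quad 0<j<d .
\]
Its parameter set is also convex. The module $C(d,j)$ is induced from a
character of the subalgebra of $\Delta_0$-degree $\le0$. It thus has a basis of
ordered monomials in $L_{-n},J_{-n},Q^+_{-n},Q^-_n$ $(n\ge1)$, and
$\ker\Delta_0=\bC v$. For $a\ge1$, the lowest eigenvalues of $\Delta_a$ and
$\Delta_{-a}$ are attained on $Q^-_{a-1}\cdots Q^-_1v$ and
$Q^+_{1-a}\cdots Q^+_{-1}v$. They are
\[
a\bigl(j+\tfrac12\kappa(a-1)\bigr)>0\qquad\text{and}\qquad
a\bigl(d-j+\tfrac12\kappa(a-1)\bigr)>0 .
\]
So $C(d,j)$ is positive, hence irreducible by Proposition \ref{prop:irred}.

In each family, the Gram matrix of the ordered monomials of a given level is
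therefore non-degenerate, and its signature is constant. We compute the signature
at the weights $(d,h,j)=\tau\mu$ with $\tau\to+\infty$, where $\mu=(2,1,0)$ in
the first family and $\mu=(2,\frac12,1)$ in the second. Consider the Hermitian
form $\mu([y^\dagger,y'])$ on the span of the creation operators. On
$(L_{-n},J_{-n})$ and on $G^\pm_{-\rho}$ it is given by
\begin{align*}
&\begin{pmatrix}(n^3+3n)/2&0\\0&2n\end{pmatrix}
\quad\text{and}\quad\rho^2+\tfrac34&&\text{in the first family},\\
&\begin{pmatrix}(n^3+n)/2&n\\n&2n\end{pmatrix}
\quad\text{and}\quad(\rho\mp\tfrac12)^2&&\text{in the second}.
\end{align*}
It is positive definite, since $G^+_{-1/2}$ is not used in the second family.
Choose an orthonormal basis $y_1,y_2,\dots$ of weight vectors. For ordered
monomials $y^A$, $y^B$ of lengths $|A|$, $|B|$, the product
$\langle y^Av,y^Bv\rangle$ is a polynomial in $\tau$ of degree at most
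$\min(|A|,|B|)$. If $|A|=|B|$, its coefficient of $\tau^{|A|}$ is
$A!\,\delta_{A,B}$. After dividing $y^Av$ by $\tau^{|A|/2}$, the Gram matrix thus
tends to a positive diagonal matrix. So both families consist of unitary modules.

By continuity, the form on $\mathrm{Ver}(d,j/2,j)$ is positive semidefinite also
for $j=0$ and $j=d$, so its irreducible quotient is unitary. By Lemma
\ref{lem:massive}(2) and \ref{no:chiral}, all cases are now covered.
\end{proof}

\begin{thm}[Unitarity criterion]\label{thm:criterion}
An admissible module is unitary if and only if it is positive. In that case it is
a direct sum of irreducible unitary highest weight modules.
\end{thm}

\begin{proof}
A unitary module is positive, because
$\langle\Delta_mv,v\rangle=\|Q^+_mv\|^2+\|Q^-_mv\|^2$.

Let $M\ne0$ be positive. Choose a weight vector $v\in M$ with the lowest
eigenvalue of $L_0$, and a vector $\phi\in M^\vee$ of the same weight with
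$\phi(v)=1$. Both are highest weight vectors, so $\cU v$ and $\cU\phi$ are
irreducible by Proposition \ref{prop:irred}. The composition
\[
\cU v\longrightarrow M\longrightarrow(\cU\phi)^\vee
\]
is a non-zero map of irreducible modules, hence an isomorphism. Thus
$M=\cU v\oplus M'$, where $M'$ is positive. Repeat the construction with $M'$. By
admissibility each eigenspace of $L_0$ is exhausted after finitely many steps. So
$M$ is a direct sum of positive highest weight modules, and Proposition
\ref{prop:unitary} applies.
\end{proof}

Let $K(m,j)$ be the irreducible module generated by an $m$-highest vector on
which $\Delta_m=0$ and $\Delta_{m+1}=j$. Applying Lemma \ref{lem:chain}(1) to
each irreducible summand, we obtain:

\begin{cor}\label{cor:mult}
The multiplicity of $K(m,j)$ in a positive module is the dimension of the
$j$-eigenspace of $\Delta_{m+1}$ on $\ker\Delta_m$. Every irreducible summand
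which is not of the form $K(m,j)$ is a Verma module.
\end{cor}

\section{Structure theory of Landau--Ginzburg vertex algebras}\label{sec:lg}

In this section we show that $V(f)$ and its twisted sectors are positive. We keep
the notation of Example \ref{ex:free}.

\begin{nolabel}\label{no:fock}
Fix rational numbers $\epsilon_1,\dots,\epsilon_r$ such that the transformation
$g\colon x_i\mapsto e^{2\pi\sqrt{-1}\,\epsilon_i}x_i$ preserves $f$. The
untwisted case is $\epsilon=0$. Introduce even variables $\gamma^i_a$
$(a\in\epsilon_i+\bZ)$ and odd variables $\xi_{i,b}$ $(b\in-\epsilon_i+\bZ)$. Put
$\beta_{i,a}=\partial/\partial\gamma^i_a$ and
$\psi^i_b=\partial/\partial\xi_{i,b}$, and
\begin{align*}
\gamma^i(z)&=\sum_a\gamma^i_az^a, & \beta_i(z)&=\sum_a\beta_{i,a}z^{-a-1},\\
\xi_i(z)&=\sum_b\xi_{i,b}z^b, & \psi^i(z)&=\sum_b\psi^i_bz^{-b-1}.
\end{align*}
A module over this Weyl--Clifford algebra on which the four series act as fields
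is a $g$-twisted $F$-module. The vectors $L,J,G^\pm$ and $Sf(\gamma)$ are
invariant under $g$. So on such a module the $N=2$ algebra acts and supercommutes
with $D$, and $D^2=0$. Since $G^\pm$ and $Sf(\gamma)$ are built from mutually
supercommuting fields, no normal ordering is needed in their modes:
\begin{gather}
Q^+_m=\sum_i\sum_{a+b=-m}(a+mq_i)\,\gamma^i_a\,\xi_{i,b},\qquad
Q^-_m=\sum_i\sum_{a+b=-m}\beta_{i,a}\,\psi^i_b,\label{eq:Q}\\
D=\sum_i\sum_b(\partial_if)_b\,\psi^i_b,\qquad\text{where}\quad
\partial_if(\gamma(z))=\sum_b(\partial_if)_b\,z^b.\label{eq:D}
\end{gather}
It follows from (\ref{eq:Q}) that the $\Delta_m$-degrees of $\gamma^i_a$ and
$\xi_{i,b}$ are
\begin{equation}\label{eq:deg}
a+mq_i\qquad\text{and}\qquad b+m(1-q_i),
\end{equation}
and that $\beta_{i,a}$ and $\psi^i_b$ have the opposite degrees. By
quasi-homogeneity, $(\partial_if)_b$ has the same degree as $\xi_{i,b}$.
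\end{nolabel}

\begin{nolabel}
For $s\in\epsilon+\bZ^r$, let $\cB_s$ be the bosonic Fock module generated by a
vector $1_s$ which is killed by $\gamma^i_a$ for $a<s_i$ and by $\beta_{i,a}$ for
$a\ge s_i$. It is the polynomial ring in the remaining even modes.

The fermionic Fock module $\cE$ does not depend on such a choice. For each
$t\in-\epsilon+\bZ^r$ it contains a vector $|t\rangle$ killed by $\xi_{i,b}$ for
$b<t_i$ and by $\psi^i_b$ for $b\ge t_i$, and it is the exterior algebra on the
remaining odd modes applied to $|t\rangle$.

Put $F_s=\cB_s\otimes\cE$. If $\epsilon=0$, then $F_0=F$, and the grading $\nu$
of $\cE$ takes the value $\sum_it_i$ on $|t\rangle$.

Fix $i$, let $u=\gamma^i_{s_i}$, and let $e_i$ be the $i$-th basis vector of
$\bZ^r$. The module $\bC[u,u^{-1}]/\bC[u]$ is freely generated over
$\bC[\partial/\partial u]$ by the class of $u^{-1}$, and $u$ kills this class.
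Hence we have an exact sequence of twisted $F$-modules
\begin{equation}\label{eq:exact}
0\longrightarrow F_s\longrightarrow F_s[u^{-1}]\longrightarrow
F_{s+e_i}\longrightarrow0 .
\end{equation}
\end{nolabel}

\begin{lem}\label{lem:acyclic}
The complex $(F_s[u^{-1}],D)$ is acyclic.
\end{lem}

\begin{proof}
Let $R$ be the polynomial ring in all the $\gamma^k_a$, with $u$ inverted. For
$\ell\ge1$, let $I_\ell\subset R$ be the ideal generated by the $\gamma^k_a$ with
$a<s_k-\ell$ and by the $\ell$-th powers of the $\gamma^k_a$ with $a<s_k$. Every
vector of $\cB_s[u^{-1}]$ is killed by some $I_\ell$.

Over $R/I_\ell$ each $\gamma^k(z)$ is a Laurent series in a fractional power of
$z$. The series $\gamma^i(z)$ is the sum of the invertible series
$z^{s_i}(u+O(z))$ and finitely many nilpotent terms, so it is invertible. The
inverses for different $\ell$ are compatible. Consequently every
$\phi\in\bC[x_1,\dots,x_r][x_i^{-1}]$ defines a field $\phi(\gamma(z))$ on
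$\cB_s[u^{-1}]$. This assignment is multiplicative, and the coefficients of all
these fields commute with each other. By (\ref{eq:D}) they also commute with $D$.

Since the origin is the only critical point of $f$, the Nullstellensatz gives
$\phi_1,\dots,\phi_r\in\bC[x_1,\dots,x_r][x_i^{-1}]$ with
$\sum_k\phi_k\,\partial_kf=1$. Consider the field
\[
\eta(z)=\sum_k\phi_k(\gamma(z))\,\xi_k(z)
\]
on $F_s[u^{-1}]$. From $[D,\xi_k(z)]=\partial_kf(\gamma(z))$ we get
$[D,\eta(z)]=1$. So the coefficient of $z^0$ in $\eta(z)$ is a contracting
homotopy.
\end{proof}

\begin{prop}\label{prop:indep}
Up to isomorphism, the $N=2$ module $H(F_s,D)$ does not depend on
$s\in\epsilon+\bZ^r$. If $\epsilon=0$, the isomorphisms can be chosen to preserve
$\nu-\sum_is_i$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:acyclic}, the connecting map $H(F_{s+e_i},D)\to H(F_s,D)$ of
(\ref{eq:exact}) is bijective. It is odd and supercommutes with the $N=2$ algebra.
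Composed with the parity operator, it is an isomorphism of $\cU$-modules. Like
$D$, it lowers $\nu$ by one.
\end{proof}

We denote this module by $V^g(f)$ and call it the \emph{$g$-twisted sector}. For
$g=1$ it is $V(f)$.

\begin{nolabel}\label{no:adapted}
Fix $m\in\bZ$. Let $\alpha_i$ and $\alpha_i'$ be the fractional parts of
$\epsilon_i+mq_i$ and $-\epsilon_i-mq_i$, and let
\[
I=\{i\mid\alpha_i=0\}.
\]
The coordinate subspace $\bC^I$ is the fixed space of the symmetry
$x_i\mapsto e^{2\pi\sqrt{-1}\,\alpha_i}x_i$ of $f$. For $i\notin I$, this symmetry
multiplies $\partial_if$ by a constant different from $1$, so $\partial_if$
vanishes on $\bC^I$. Hence the origin is the only critical point of the
restriction $f_I$ of $f$ to $\bC^I$. The partial derivatives of $f_I$ therefore
form a regular sequence. We write
\[
\Mil(f_I)=\bC[x_i\mid i\in I]\big/(\partial_if_I\mid i\in I)
\]
for the Milnor ring, graded by $\deg x_i=q_i$. It is $\bC$ if $I$ is empty. Put
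\[
s_i=\alpha_i-mq_i,\qquad t_i=\alpha_i'-m(1-q_i),\qquad
v=1_s\otimes|t\rangle\in F_s .
\]
By (\ref{eq:deg}), $v$ is killed by the modes of $\gamma$ and $\xi$ of negative
$\Delta_m$-degree, and by the modes of $\beta$ and $\psi$ of non-positive
$\Delta_m$-degree. The remaining modes freely generate $F_s$ from $v$.
\end{nolabel}

\begin{lem}\label{lem:vacuum}
We have $\Delta_mv=0$ and $\Delta_{m+1}v=\sum_{i\notin I}(1-q_i-\alpha_i)\,v$.
\end{lem}

\begin{proof}
All degrees in this proof are $\Delta_m$-degrees. In each term of (\ref{eq:Q}) the
two factors have opposite degrees. So in each term of $Q^-_m$ one factor kills
$v$. The same holds for $Q^+_m$, unless both degrees are zero, in which case the
coefficient $a+mq_i$ vanishes. Thus $Q^\pm_mv=0$, and $\Delta_mv=0$.

Next, $Q^+_{m+1}$ has degree $-1$, so it kills $v$, and
$\Delta_{m+1}v=Q^+_{m+1}Q^-_{m+1}v$. In a term $\beta_{i,a}\psi^i_b$ of
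$Q^-_{m+1}$ the two degrees add up to $1$, and the term kills $v$ unless both are
positive. This leaves one term for each $i\notin I$, the one with
$a+mq_i=\alpha_i-1$. For this term $\gamma^i_a\beta_{i,a}v=-v$ and
$\xi_{i,b}\psi^i_bv=v$. The corresponding coefficient in $Q^+_{m+1}$ is
$a+(m+1)q_i=\alpha_i-1+q_i$, and all other terms of $Q^+_{m+1}$ kill
$\beta_{i,a}\psi^i_bv$. Summing over $i\notin I$ gives the formula.
\end{proof}

\begin{thm}\label{thm:lg}
The module $V^g(f)$ is positive. In the notation of \ref{no:adapted}, the kernel
of $\Delta_m$ on $V^g(f)$ is isomorphic to $\Mil(f_I)$, and on the part of degree
$\delta$
\begin{equation}\label{eq:j}
\Delta_{m+1}=\delta+\sum_{i\notin I}(1-q_i-\alpha_i).
\end{equation}
If $g=1$, then on the same part
\begin{equation}\label{eq:jbar}
\bar J=\delta+\sum_{i\notin I}(\alpha_i-q_i).
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{prop:indep} we may compute $V^g(f)$ from the module $F_s$ of
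\ref{no:adapted}. By Lemma \ref{lem:vacuum}, (\ref{eq:deg}) and (\ref{eq:LJ}), the
operators $L_0$ and $J_0$ are diagonalizable on $F_s$ with real eigenvalues, and
$\Delta_m\geq0$. The kernel of $\Delta_m$ on $F_s$ is freely generated from $v$ by
the modes of $\gamma$ and $\xi$ of degree zero, namely
\[
x_i=\gamma^i_{s_i},\qquad\zeta_i=\xi_{i,t_i}\qquad(i\in I).
\]

Consider the action of a term $(\partial_if)_b\psi^i_b$ of $D$ on this kernel. Its
two factors commute and have opposite $\Delta_m$-degrees. If the degrees are
non-zero, the factor of negative degree acts by zero. Otherwise $i\in I$ and
$\psi^i_b=\partial/\partial\zeta_i$. In that case each monomial of
$(\partial_if)_b$ either involves only the $x_k$ with $k\in I$, or has a factor of
negative degree. Hence on $\ker\Delta_m$
\[
D=\sum_{i\in I}\partial_if_I(x)\,\frac{\partial}{\partial\zeta_i}.
\]
This is the Koszul differential of a regular sequence, so its cohomology is
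$\Mil(f_I)\,v$. As $D$ commutes with $\Delta_m$, this space is the kernel of
$\Delta_m$ on $H(F_s,D)$. All its vectors have the same parity, so the odd
operators $Q^\pm_m$ act on it by zero. Since $m$ was arbitrary, both positivity
conditions hold on $V^g(f)$.

It remains to check admissibility and the two formulas. On $V^g(f)$ we have
$\Delta_0,\Delta_1\ge0$. By (\ref{eq:LJ}), the inequality $L_0\le h$ thus implies
$\Delta_0\le2h$ and $J_0\le2h$. Use the module $F_s$ attached to $m=0$. Only
finitely many of its free generators have $\Delta_0$-degree at most $2h$, and the
even generators of $\Delta_0$-degree zero raise $J_0$ by $q_i>0$. So only finitely
many monomials satisfy both inequalities, and $V^g(f)$ is admissible.

Formula (\ref{eq:j}) follows from Lemma \ref{lem:vacuum}, because $x_i$ has
$\Delta_{m+1}$-degree $q_i$. If $g=1$, we take $\epsilon=0$. By Proposition
\ref{prop:indep}, the space $\Mil(f_I)v$ corresponds to a subspace of $V(f)$ on
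which
\[
\nu=\sum_i(t_i-s_i)=-md+\sum_{i\notin I}(1-2\alpha_i).
\]
On this subspace $J_0=\Delta_{m+1}-md$, by (\ref{eq:LJ}). Subtracting, we obtain
(\ref{eq:jbar}).
\end{proof}

Theorem \ref{thm:A} follows from Theorems \ref{thm:lg} and \ref{thm:criterion}.
Moreover, Corollary \ref{cor:mult} and (\ref{eq:j}) give the multiplicity in
$V^g(f)$ of every irreducible module which is not a Verma module.

\section{Examples}\label{sec:examples}

\begin{nolabel}\label{no:ade}
The simple singularities, their Coxeter numbers $N$, the integers $w_i=Nq_i$, and
the exponents of the corresponding root systems are as follows.
\[
\begin{array}{c|c|c|c|l}
 & f & N & (w_i) & \text{exponents}\\ \hline
A_{N-1} & x^N & N & (1) & 1,2,\dots,N-1\\
D_n & x^{n-1}+xy^2 & 2n-2 & (2,n-2) & 1,3,\dots,2n-3\ \text{ and }\ n-1\\
E_6 & x^3+y^4 & 12 & (4,3) & 1,4,5,7,8,11\\
E_7 & x^3+xy^3 & 18 & (6,4) & 1,5,7,9,11,13,17\\
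E_8 & x^3+y^5 & 30 & (10,6) & 1,7,11,13,17,19,23,29
\end{array}
\]
In each case $d=1-2/N$, and the exponents are the numbers $1+N\delta$, where
$\delta$ runs over the degrees of a homogeneous basis of $\Mil(f)$. The matrices
$Z$ of \cite{CIZ} are the coefficients of the following forms
$\sum Z_{p\bar p}\,\chi_p\bar\chi_{\bar p}$, with indices between $1$ and $N-1$:
\begin{align*}
A_{N-1}:\quad&\textstyle\sum_p|\chi_p|^2,\\
D_n:\quad&\textstyle\sum_{p\text{ odd}}|\chi_p|^2
+\sum_{p\equiv n-1\ (\mathrm{mod}\ 2)}\chi_p\bar\chi_{N-p},\\
E_6:\quad&|\chi_1+\chi_7|^2+|\chi_4+\chi_8|^2+|\chi_5+\chi_{11}|^2,\\
E_7:\quad&|\chi_1+\chi_{17}|^2+|\chi_5+\chi_{13}|^2+|\chi_7+\chi_{11}|^2+|\chi_9|^2\\
&\qquad+\chi_9(\bar\chi_3+\bar\chi_{15})+(\chi_3+\chi_{15})\bar\chi_9,\\
E_8:\quad&|\chi_1+\chi_{11}+\chi_{19}+\chi_{29}|^2
+|\chi_7+\chi_{13}+\chi_{17}+\chi_{23}|^2.
\end{align*}
For $1\le p\le N-1$ and $\bar p\equiv p\pmod2$, put
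\[
M(p,\bar p)=K\Bigl(\frac{\bar p-p}2,\ \frac{p-1}N\Bigr).
\]
This is the module of the discrete series whose customary coset labels are $p-1$
and $\bar p-1$.
\end{nolabel}

\begin{nolabel}
For $0\le m<N$, let $a_i\in\{0,\dots,N-1\}$ be the residue of $mw_i$ modulo $N$.
Thus $a_i=N\alpha_i$ in the notation of \ref{no:adapted}, with $\epsilon=0$. We say
that $m$ \emph{moves} the variable $x_i$ if $a_i\neq0$, and we let $k_m$ be the
number of moved variables. To an element of degree $\delta$ in a homogeneous basis
of $\Mil(f_I)$ we attach the pair
\begin{equation}\label{eq:pairs}
p=1+N\delta+\sum_{i\notin I}(N-w_i-a_i),\qquad
\bar p=1+N\delta+\sum_{i\notin I}(a_i-w_i).
\end{equation}
We say that $m$ is \emph{selected} if $(r-1)m\equiv k_m\pmod2$.
\end{nolabel}

\begin{lem}\label{lem:select}
The module $V(f)$ is the direct sum of the $M(p,\bar p)$, where $(p,\bar p)$ runs
over the pairs (\ref{eq:pairs}) attached to all selected $m$. On the summand
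$M(p,\bar p)$ we have $\bar J=(\bar p-1)/N$.
\end{lem}

\begin{proof}
By Theorems \ref{thm:lg} and \ref{thm:criterion}, each eigenspace of $\bar J$ is a
direct sum of irreducible modules. By Proposition \ref{prop:small} and Lemma
\ref{lem:chain}, each summand contributes a line to $\ker\Delta_m$ for exactly two
values of $m$ in $\{0,\dots,N-1\}$. On such a line write
$\Delta_{m+1}=(p-1)/N$ and $\bar J=(\bar p-1)/N$. By (\ref{eq:j}) and
(\ref{eq:jbar}), the pairs obtained in this way for a given $m$ are those of
(\ref{eq:pairs}), with multiplicity.

By Proposition \ref{prop:small} we have $1\le p\le N-1$, and if one line of a
summand has data $(m,p,\bar p)$, the other has data $(m+p\bmod N,\,N-p,\,\bar p)$.
Therefore the two values of
\[
\frac{\bar p-p}2-m\ \in\ \mathbb{R}/N\bZ
\]
differ by $N/2$. On the other hand, $d=1-2/N$ means that
$\sum_iw_i=1+(r-1)N/2$. So (\ref{eq:pairs}) gives
\[
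\frac{\bar p-p}2-m=\sum_ia_i-\frac N2k_m-m\equiv
\frac N2\bigl((r-1)m-k_m\bigr)\pmod N.
\]
It follows that exactly one of the two values of $m$ is selected, and that it
satisfies $m\equiv(\bar p-p)/2\pmod N$. The zeros of the summand are periodic
modulo $N$, so $(\bar p-p)/2$ and $(\bar p+p)/2$ are consecutive zeros. By
Proposition \ref{prop:small} and Lemma \ref{lem:chain}(1), the summand is
$M(p,\bar p)$.
\end{proof}

\begin{nolabel}\label{no:cases}
The value $m=0$ is always selected. It gives the pairs $(p,p)$, where $p$ runs over
the exponents. If $r=2$, then $w_1+w_2=1+N/2$, so a non-zero even $m$ moves at
least one variable. The other selected values are thus of two kinds.
\begin{enumerate}
\item $m$ is even and moves both variables. It gives a single pair. By
(\ref{eq:pairs}) this pair satisfies $p+\bar p=N$, hence
$\bar p\equiv m+N/2\pmod N$.
\item $m$ is odd and moves exactly one variable $x_i$. It gives the pairs
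\[
(1+N\delta+N-w_i-a_i,\ \ 1+N\delta+a_i-w_i).
\]
\end{enumerate}
The next three examples complete the proof of Theorem \ref{thm:B}.
\end{nolabel}

\begin{ex}[$A$ series]
Here $r=1$ and only $m=0$ is selected. So
$V(x^N)=\bigoplus_{p=1}^{N-1}M(p,p)$, in agreement with \cite{FS}.
\end{ex}

\begin{ex}[$D$ series]
If $m$ fixes $y$, then $2m\equiv-2m(n-2)\equiv0\pmod N$, so $m$ also fixes $x$.
Hence every $m\neq0,N/2$ moves both variables. The value $m=N/2=n-1$ is never
selected. Indeed, for even $n$ it is odd and moves nothing, and for odd $n$ it is
even and moves only $y$.

So \ref{no:cases}(1) gives the pairs $(N-\bar p,\bar p)$ with
$\bar p\equiv n-1\pmod 2$ and $\bar p\ne N/2$. The missing pair $(N/2,N/2)$ comes
from the exponent $n-1$, and the other exponents give the pairs $(p,p)$ with $p$
odd. This is the matrix of type $D_n$.
\end{ex}

\begin{ex}[$E$ series]
We list the selected $m\ne0$ and the pairs that they give. For each $m$ shown,
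$N-m$ is also selected and gives the transposed pairs.
\[
\begin{array}{c|c|c|c|l}
 & m & f_I & N\delta & (p,\bar p)\\ \hline
E_6 & 2 & 0 & 0 & (4,8)\\
 & 3 & x^3 & 0,4 & (1,7),\ (5,11)\\ \hline
E_7 & 2,4,8 & 0 & 0 & (7,11),\ (5,13),\ (1,17)\\
 & 3 & x^3 & 0,6 & (3,9),\ (9,15)\\ \hline
E_8 & 2,4,8,14 & 0 & 0 & (13,17),\ (11,19),\ (7,23),\ (1,29)\\
 & 3 & x^3 & 0,10 & (7,13),\ (17,23)\\
 & 9 & x^3 & 0,10 & (1,19),\ (11,29)\\
 & 5 & y^5 & 0,6,12,18 & (1,11),\ (7,17),\ (13,23),\ (19,29)
\end{array}
\]
These pairs, their transposes and the diagonal pairs given by the exponents are
exactly the non-zero entries of the three matrices in \ref{no:ade}. Each occurs
once.
\end{ex}

\begin{rem}
For type $D_{2n+2}$, the vertex subalgebra $\ker\bar J$ of $V(f)$ is
$M(1,1)\oplus M(4n+1,1)$. The highest weight vector of the second summand is
$Q^-_0Q^-_{-1}\cdots Q^-_{1-2n}v_{-2n}$, on which $J_0=0$ and $L_0=n$. So the
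conjectured current of spin $n$ exists for all $n$. Mohri \cite{Mo} found it by
direct computation for $n\le4$.
\end{rem}

\begin{ex}[Chiral de Rham complex]
Let $X$ be a compact complex manifold of dimension $r$ with a nowhere vanishing
holomorphic $r$-form $\omega$. We use coordinates in which
$\omega=dx_1\wedge\dots\wedge dx_r$. On a chart, the chiral de Rham complex
$\Omega^{\mathrm{ch}}_X$ is the vertex algebra $F$, with holomorphic functions of
the $\gamma^i_0$ as coefficients. We need the following results of \cite{MSV}.
\begin{itemize}
\item The vectors $L,J,G^\pm$ of Example \ref{ex:free}, with all $q_i=0$, are
global sections. So the $N=2$ algebra acts on $\Omega^{\mathrm{ch}}_X$, with
$d=r$.
\item The conformal weight grading, which is the grading by $\Delta_1$, takes
values in $\bZ_{\ge0}$. Each graded piece has a finite filtration whose quotients
are sheaves of sections of holomorphic vector bundles.
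\item The piece of weight zero, with the differential $Q^-_1$, is the holomorphic
de Rham complex $(\Omega^\bullet_X,\partial)$.
\end{itemize}
\end{ex}

\begin{thm}\label{thm:cdr}
The $N=2$ module $H^n(X,\Omega^{\mathrm{ch}}_X)$ is unitary if and only if
\[
\partial\colon H^n(X,\Omega^p_X)\longrightarrow H^n(X,\Omega^{p+1}_X)
\]
vanishes for all $p$. In particular, it is unitary for all $n$ if $X$ is K\"ahler.
\end{thm}

\begin{proof}
The form $\omega$ is a global section of $\Omega^{\mathrm{ch}}_X$, equal on each
chart to $\psi^1\cdots\psi^r$. So the operator
\[
\Phi=\exp\Bigl(\sum_{k>0}\frac{J_{-k}}kz^k\Bigr)\,Y(\omega,z)\,
\exp\Bigl(-\sum_{k>0}\frac{J_k}kz^{-k}\Bigr)\,z^{J_0}
\]
is globally defined. Apply the boson--fermion correspondence \cite[Chapter 5]{K}
to each pair $(\psi^i,\xi_i)$ on a chart. It shows that $\Phi$ is invertible and
independent of $z$, that it commutes with the even modes, and that
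\[
\Phi\,\xi_{i,b}\,\Phi^{-1}=\varepsilon\,\xi_{i,b-1},\qquad
\Phi\,\psi^i_b\,\Phi^{-1}=\varepsilon\,\psi^i_{b-1},
\]
with a sign $\varepsilon$ independent of $i$ and $b$. By (\ref{eq:Q}),
$\Phi Q^\pm_m\Phi^{-1}=\varepsilon Q^\pm_{m+1}$, and hence
$\Phi\Delta_m\Phi^{-1}=\Delta_{m+1}$. (This is the spectral flow of the chiral de
Rham complex; compare \cite{GM}.)

Consequently $\Delta_m\ge0$ for all $m$. The inequality $L_0\le h$ then implies
$\Delta_1\le2h$, so the cohomology is admissible, by compactness of $X$. Using
$\Phi$ again, it suffices to test the second positivity condition for $m=1$. On
$\Omega^\bullet_X$ the operator $Q^+_1$ is zero, because each of its terms in
(\ref{eq:Q}) with $a\neq0$ has a factor of negative $\Delta_1$-degree. The operator
$Q^-_1$ is $\partial$. The first claim now follows from Theorem
\ref{thm:criterion}, and the second from the degeneration of the Hodge to de Rham
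spectral sequence.
\end{proof}

The condition in the theorem cannot be dropped. The Iwasawa threefold has trivial
canonical bundle and a holomorphic $1$-form which is not closed, so for it
$H^0(X,\Omega^{\mathrm{ch}}_X)$ is not unitary.

\end{document}
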